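\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\renewcommand{\AA}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The Hirzebruch-Mumford volume for the orthogonal group via the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Gritsenko, Hulek and Sankaran for the Hirzebruch-Mumford volume of an indefinite lattice of rank $\ge 3$. Neither Siegel's volume formula nor the value of the Tamagawa number is assumed. Instead we count rational rotations by their denominators, once on the group and once on the vector space of alternating matrices. The argument is the same in every rank and signature. It also supplies a factor $2$ which is needed when the lattice has no isometry of determinant $-1$.
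\end{abstract}

\section{Introduction}\label{Intro}

The Hirzebruch-Mumford volume of an arithmetic group is the volume of a fundamental domain in the symmetric space, divided by the volume of the compact dual. In the hermitian case it governs the growth of the spaces of cusp forms. For orthogonal groups it was determined by Gritsenko, Hulek and Sankaran \cite{GHS}: if $L$ is an indefinite lattice of rank $n\ge 3$, then
\begin{equation}\label{main}
\vol_{HM}(\Orth(L))=\frac{2}{g_{sp}(L)}\,|\det L|^{(n+1)/2}
\prod_{k=1}^{n}\pi^{-k/2}\Gamma(k/2)\prod_p\alpha_p(L)^{-1}.
\end{equation}
Here the $\alpha_p(L)$ are the local densities and $g_{sp}(L)$ counts the spinor genera in the genus of $L$. In \cite{GHS} the formula is written with the number $g_{sp}^+(L)$ of proper spinor genera. The two numbers agree when $L$ has an isometry of determinant $-1$, as is tacitly assumed there. We prove (\ref{main}) for all $L$, and show by an example that the distinction is necessary.

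The proof in \cite{GHS} quotes Siegel's formula for the volume of a fundamental domain, together with the theorem that $G=\SO(L\otimes\QQ)$ has Tamagawa number $2$. Nearly all of the difficulty lies in these results. Their standard proofs, by Siegel \cite{Sie}, Weil \cite{W}, and Eskin, Rudnick and Sarnak \cite{ERS}, descend to orthogonal groups of lower rank by studying representations by the quadratic form. This calls for an analysis of singular series. It also calls for a separate starting point in low rank, such as Dirichlet's class number formula or the exceptional isomorphisms, and for attention to convergence when the quotient is not compact.

We avoid all three steps. We weight the elements of $G(\QQ)$ by the power $-(n-1+\eps)$ of their denominators. The corresponding integral over the group behaves like $\zeta(1+\eps)$. The Cayley transform turns the sum itself into a sum over alternating matrices, and Poisson summation shows that this behaves like $\zeta(1+2\eps)$. At $\eps=0$ the two Euler products agree factor by factor, by a change of variables, so nothing has to be computed at the bad primes. The Tamagawa number therefore appears as
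$$
\lim_{\eps\to 0}\frac{\zeta(1+\eps)}{\zeta(1+2\eps)}=2.
$$
Even the finiteness of the volume comes out of the argument, so no reduction theory is used. Apart from Poisson summation, the pole of $\zeta$, and point counts for orthogonal groups and quadrics over $\FF_p$, we quote one theorem. This is Eichler's theorem that indefinite spinor genera are classes. It says nothing about volumes and serves, as in \cite{GHS}, to pass from the genus to a single class.

The ingredients have a history. The closest relative of our argument is Shimura's computation of the mass of a maximal lattice \cite{Sh}, which uses the residue of an Eisenstein series on a doubled orthogonal group; see \cite{GPR} for the doubling method and \cite{La} for volumes as residues. Our sum is an elementary substitute for that Eisenstein series. The treatment of the Fourier coefficients follows the method of Chambert-Loir and Tschinkel \cite{CT} for heights on vector groups, and sums over $G(\QQ)$ are compared with adelic height integrals in \cite{STT}. The expression for Haar measure in Cayley coordinates is classical. What we have not found in the literature is the direct comparison of the two counts as a way of determining the Tamagawa number.

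In Section~\ref{Measures} we fix the measures and express $\vol_{HM}$ through the Tamagawa number. Section~\ref{Computation} contains the counting argument and the main formula (Theorem~\ref{mainformula}). In Section~\ref{Applications} we discuss proper spinor genera and definite lattices.

\section{The Hirzebruch-Mumford volume}\label{Measures}

Let $L=\ZZ^n$, $n\ge 3$, have a nondegenerate integral Gram matrix $S$ of signature $(r,s)$, where $r,s>0$. Put
$$
V=L\otimes\QQ,\quad G=\SO(V),\quad L_p=\ZZ_p^n,\quad K_p=\SO(L_p),\quad K=\prod_pK_p .
$$
We write $\sigma_v$ for the reflection in a vector $v$. Let $\Alt_n$ be the space of alternating matrices, with the measure $dX=\prod_{i<j}dx_{ij}$. The map $X\mapsto P\tp XP$ of $\Alt_n$ has determinant $(\det P)^{n-1}$.

The symmetric space and its compact dual are
$$
\cD=\Orth(r,s)/(\Orth(r)\times\Orth(s)),\qquad
\cD^{(c)}=\SO(n)/(\SO(r)\times\SO(s)).
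$$
In both cases the upper right $r\times s$ block $(u_{ij})$ of the Lie algebra gives coordinates on the tangent space at the base point. We use the invariant measures which equal $\prod du_{ij}$ there. As in \cite{GHS},
\begin{align*}
\vol_{HM}(\Orth(L))&=\vol(\Orth(L)\backslash\cD)/\vol(\cD^{(c)}),\\
\alpha_p(L)&=\tfrac12\lim_{k\to\infty}p^{-kn(n-1)/2}\,
\bigl|\{g\in\Mat_n(\ZZ/p^k\ZZ);\ g\tp Sg\equiv S\}\bigr|.
\end{align*}

The group $\Orth(V)$ is the fibre over $S$ of the map $g\mapsto Q=g\tp Sg$, which is a submersion along this fibre. Let $\omega$ be the quotient of $\bigwedge_{i,j}dg_{ij}$ by $\bigwedge_{i\le j}dQ_{ij}$. This form is defined over $\QQ$ and left invariant up to sign, so it gives a Haar measure $\omega_v$ on $\Orth(V\otimes\QQ_v)$ at each place $v$. These groups are generated by reflections and hence unimodular.

The limit defining $2\alpha_p(L)$ is the volume of the preimage in $\Mat_n(\ZZ_p)$ of a small box around $S$, divided by the volume of the box. It thus equals $\omega_p(\Orth(L_p))$. Moreover $\Orth(L_p)$ contains a reflection, namely $\sigma_v$ for any $v\in L_p$ with $(v,v)$ of least valuation. Hence
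\begin{equation}\label{density}
\omega_p(K_p)=\alpha_p(L)=1+O(p^{-2}).
\end{equation}
For the estimate, Hensel's lemma gives $\alpha_p(L)=p^{-n(n-1)/2}|\SO(L/pL)|$ when $p\nmid 2\det L$. This is $\prod_{0<i<n/2}(1-p^{-2i})$, multiplied by $1\pm p^{-n/2}$ if $n$ is even. So $\prod_v\omega_v$ is a Haar measure on $G(\AA)$. We put
$$
\tau=\vol(G(\QQ)\backslash G(\AA)),\qquad
\alpha_\infty(L)=\omega_\infty(\Orth(L)\backslash\Orth(V\otimes\RR)),
$$
allowing the value $\infty$ for the moment.

\begin{lemma}\label{real}
Let $\gamma_n=\prod_{k=1}^n\pi^{k/2}\Gamma(k/2)^{-1}$. Then
$$
\vol_{HM}(\Orth(L))=|\det L|^{(n+1)/2}\,\gamma_n^{-1}\,\alpha_\infty(L).
$$
\end{lemma}
\begin{proof}
On $\Orth(r,s)$ and on the groups $\Orth(k)$ let $\lambda$ be the Haar measure given by $\prod_{i<j}da_{ij}$ on the Lie algebra. Then $\SO(k)/\SO(k-1)$ is the unit sphere, of volume $2\pi^{k/2}/\Gamma(k/2)$, so $\lambda(\SO(n))=2^{n-1}\gamma_n$. Put $\kappa=\lambda(\SO(r))\lambda(\SO(s))$. The group $\Orth(r)\times\Orth(s)$ has volume $4\kappa$, and the kernel of the action on $\cD$ is $\{\pm1\}$. Therefore
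$$
\vol(\cD^{(c)})=\frac{2^{n-1}\gamma_n}{\kappa},\qquad
\vol(\Orth(L)\backslash\cD)=\frac{2\,\lambda(\Orth(L)\backslash\Orth(r,s))}{4\kappa}.
$$
It remains to check that $\lambda=2^n|\det S|^{(n+1)/2}\omega_\infty$. For $g=1+S^{-1}Z$ we have $Q=S+Z+Z\tp$ to first order. So on the Lie algebra, where $Z$ is alternating, $\omega_\infty=2^{-n}|\det S|^{-n}dZ$. Write $S=P\tp\diag(1_r,-1_s)P$ and $Z=P\tp Z'P$. Then $\lambda=dZ'$ and $dZ=|\det S|^{(n-1)/2}dZ'$.
\end{proof}

Eichler's theorem \cite[104:5]{OM} states that the proper spinor genus of an indefinite lattice of rank $\ge3$ is its orbit under $G(\QQ)$. We apply it by Kneser's coset argument, which is also used in \cite{GHS}. Put
$$
\delta(L)=2/[\Orth(L):\SO(L)]\in\{1,2\}.
$$

\begin{lemma}\label{genus}
We have $g_{sp}^+(L)=\delta(L)g_{sp}(L)$ and $\tau=g_{sp}(L)\,\alpha_\infty(L)\prod_p\alpha_p(L)$.
\end{lemma}
\begin{proof}
Since each $\Orth(L_p)$ contains a reflection, the genus of $L$ is the orbit $G(\AA)/G(\RR)K$. The adeles all of whose components have spinor norm $1$ form a subgroup $G'$ containing all commutators. So $W=G(\QQ)G'G(\RR)K$ is a subgroup, and by definition its cosets are the proper spinor genera. Eichler's theorem gives $W=G(\QQ)G(\RR)K$. Right translation permutes the cosets transitively and preserves volumes, whence
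$$
\tau=g_{sp}^+(L)\vol(G(\QQ)\backslash W)
=g_{sp}^+(L)\,\omega_\infty(\SO(L)\backslash G(\RR))\prod_p\alpha_p(L).
$$
The real factor is $\alpha_\infty(L)/\delta(L)$. Finally, the spinor genera are the orbits of a rational reflection $\sigma$ on the proper spinor genera. As $\sigma g\sigma^{-1}\in gG'$, it acts on $G(\AA)/W$ by a translation. This translation is trivial exactly when $\sigma L\in G(\QQ)L$, that is, when $\delta(L)=1$. So all orbits have length $\delta(L)$.
\end{proof}

\section{Computation of volumes}\label{Computation}

We now show that $\tau=2$. The signature plays no role in this.

\subsection{Denominators and the Cayley transform}

For $X\in\Alt_n$ put $\Delta(X)=\det(S-X)$. The Cayley transform
$$
c(X)=(S-X)^{-1}(S+X),\qquad c^{-1}(g)=S(g-1)(g+1)^{-1},
$$
identifies $\{\Delta\ne0\}$ with $G^*=\{g\in G;\ \det(g+1)\ne0\}$. Since $G$ is a smooth irreducible variety, $G^*(\QQ_v)$ has full measure in $G(\QQ_v)$. In particular $G^*(\RR)$, and hence $G(\QQ)$, is dense in $G(\RR)$.

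The derivative of $c$ at $X$, followed by left translation to the identity, is $Z\mapsto 2S^{-1}P\tp ZP$ with $P=(S-X)^{-1}S$. So $c^*\omega$ is a rational multiple of $\Delta^{1-n}dX$. Rescaling $\omega$ by a rational number changes only finitely many $\omega_v$, and by the product formula it does not change $\tau$. In computing $\tau$ we may therefore assume that
\begin{equation}\label{haar}
c^*\omega_v=|\Delta(X)|_v^{1-n}\,dX\qquad\text{for all }v.
\end{equation}

Give $L_p$ volume $1$, and define the \emph{denominator} of a matrix $A\in\Mat_n(\QQ_p)$ to be
$$
h_p(A)=\vol(L_p+AL_p).
$$
It depends only on $A$ modulo $\Mat_n(\ZZ_p)$, and it is invariant under $K_p$ on both sides. Fix $y\in G(\AA)$ and put $H_p(X)=\vol\bigl((S-X)L_p+(S+X)y_pL_p\bigr)$. Then
\begin{equation}\label{height}
h_p(c(X)y_p)=|\Delta(X)|_p^{-1}H_p(X).
\end{equation}
Now $H_p(X)$ is the volume of $\{u+Xv;\ (u,v)\in\Lambda_p\}$, where
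$$
\Lambda_p=\{(S(l+m),\,m-l);\ l\in L_p,\ m\in y_pL_p\}.
$$
This lattice is commensurable with $L_p\oplus L_p$, and equal to it for almost all $p$. Hence $H_p/h_p$ lies between two positive constants for each $p$, and $H_p=h_p$ for almost all $p$. Also $(u,v)\mapsto(u+Zv,v)$ preserves $\Lambda_p$ for small $Z$. So there is an integer $N\ge1$ such that every $H_p$ is periodic modulo $N\Alt_n(\ZZ_p)$.

\subsection{Local integrals}

Let $0\le\eps\le1$ and $t=n-1+\eps$. Let $e_p$ be the standard character of $\QQ_p/\ZZ_p$, so that $\prod_pe_p(x)=e^{2\pi ix}$ for $x\in\QQ$. For $B\in\Alt_n(\QQ)$ put $\langle B,X\rangle=\sum_{i<j}b_{ij}x_{ij}$ and
$$
I_p(\eps)=\int_{G(\QQ_p)}h_p(g)^{-t}\,\omega_p,\qquad
J_p(\eps,B)=\int_{\Alt_n(\QQ_p)}H_p(X)^{-t}e_p(\langle B,X\rangle)\,dX.
$$
Substitute $g=c(X)y_p$ in the first integral. For $\eps=0$ the powers of $\Delta$ in (\ref{haar}) and (\ref{height}) cancel, and we obtain the key identity
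\begin{equation}\label{key}
I_p(0)=J_p(0,0)\qquad\text{for every prime }p.
\end{equation}
To control these integrals we use a known value of the Siegel series for alternating matrices, of which we include a proof.

\begin{lemma}\label{total}
Let $\TT=\QQ_p/\ZZ_p$. For every $n\ge1$,
$$
\sum_{X\in\Alt_n(\TT)}h_p(X)^{1-n}=\prod_{i=1}^{n-1}(1+p^{-i}).
$$
\end{lemma}
\begin{proof}
The case $n=1$ is trivial. For $n>1$ write $X=\left(\begin{smallmatrix}Y&b\\-b\tp&0\end{smallmatrix}\right)$. The subgroup $C=Y\ZZ_p^{n-1}$ of $\TT^{n-1}$ has order $h_p(Y)$. Let $p^k$ be the order of $b$ modulo $C$, and choose $z\in\ZZ_p^{n-1}$ with $Yz=p^kb$. We claim that $h_p(X)=p^{2k}h_p(Y)$.

Project $X\ZZ_p^n\subset\TT^n$ to the first $n-1$ coordinates. The image is $C+\ZZ_pb$, of order $p^kh_p(Y)$. The kernel is
$$
\{b\tp x;\ Yx\in\ZZ_pb\}=b\tp(\ker Y+\ZZ_pz)\subset\TT .
$$
Since $Y\tp=-Y$, the annihilator of $\ker Y\subset\ZZ_p^{n-1}$ is $C$. So $b\tp\ker Y$ is the subgroup of $\TT$ of order $p^k$. It contains $b\tp z$, because $p^kb\tp z=z\tp Yz=0$. This proves the claim.

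Put $q=p^{n-1}$. Exactly $q^kh_p(Y)$ vectors $b$ satisfy $p^kb\in C$. Hence
$$
\sum_bh_p(X)^{1-n}=h_p(Y)^{2-n}\Bigl(1+\sum_{k\ge1}\frac{q^k-q^{k-1}}{q^{2k}}\Bigr)
=h_p(Y)^{2-n}(1+q^{-1}),
$$
and the lemma follows by induction.
\end{proof}

\begin{lemma}\label{local}
The integrals $I_p$ and $J_p$ converge absolutely and are continuous in $\eps$. For fixed $y$ and $B$ we have, uniformly in $\eps$,
\begin{align*}
I_p(\eps)&=1+p^{-1-\eps}+O(p^{-2}),\\
J_p(\eps,0)&=1+p^{-1-2\eps}+O(p^{-2}),\\
J_p(\eps,B)&=1+O(p^{-2})\qquad\text{if }B\ne0.
\end{align*}
\end{lemma}
\begin{proof}
The first assertion follows by dominated convergence from Lemma~\ref{total}, the bounds on $H_p/h_p$ and (\ref{key}). For the estimates we may take $p$ large. Then $H_p=h_p$, and $J_p$ is a sum over $\Alt_n(\TT)$. Moreover
\begin{equation}\label{budget}
I_p(0)=J_p(0,0)=1+p^{-1}+O(p^{-2}).
\end{equation}

In $J_p$ the term $X=0$ contributes $1$. Next consider $X=p^{-1}(uv\tp-vu\tp)$ with $u,v\in\FF_p^n$ independent. Each such matrix has $h_p(X)=p^2$ and comes from $p^3-p$ pairs. There are $O(p^{n+1})$ dependent pairs, and $n+1\le 2n-2$. So these matrices contribute
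$$
\frac{p^{-2t}}{p^3-p}\Bigl(\sum_{u,v\in\FF_p^n}e_p(u\tp Bv/p)+O(p^{2n-2})\Bigr).
$$
The inner sum is $p^{2n-j}$, where $j$ is the rank of $B$ modulo $p$. The contribution is thus $p^{-1-2\eps}+O(p^{-3})$ if $B=0$, and $O(p^{-3})$ otherwise, since then $j\ge2$. Taking $B=0$ and $\eps=0$, we see from (\ref{budget}) that the sum of $h_p(X)^{1-n}$ over all remaining $X$ is $O(p^{-2})$. This bounds their contribution for all $B$ and $\eps$.

In $I_p$ the group $K_p$ contributes $1+O(p^{-2})$, by (\ref{density}). The next term comes from Kneser's neighbours of $L_p$. The nondegenerate quadratic space $L/pL$ has $p^{n-2}+O(p^{n-3})$ isotropic lines. Lift a generator of each to a vector $v\in L_p$ with $(v,v)\in p\ZZ_p^\times$. Then
$$
L_p+\sigma_vL_p=L_p+\ZZ_p\,p^{-1}v .
$$
So, for a fixed reflection $\sigma\in\Orth(L_p)$, the cosets $\sigma_v\sigma K_p$ are distinct and $h_p=p$ on them. They contribute $p^{-1-\eps}+O(p^{-2})$. By (\ref{budget}) again, the rest of $G(\QQ_p)$ contributes $O(p^{-2})$.
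\end{proof}

For $\eps>0$ put $I(\eps)=\prod_pI_p(\eps)$ and $J(\eps,B)=\prod_pJ_p(\eps,B)$. By Lemma~\ref{local} the Euler products for $I(\eps)/\zeta(1+\eps)$ and $J(\eps,0)/\zeta(1+2\eps)$ converge uniformly on $[0,1]$. By (\ref{key}) they have the same positive value at $\eps=0$. For $B\ne0$ the product $J(\eps,B)$ stays bounded. Since $\zeta$ has a simple pole at $1$,
\begin{equation}\label{ratio}
\lim_{\eps\to0}\frac{J(\eps,B)}{I(\eps)}=
\begin{cases}1/2&\text{if }B=0,\\ 0&\text{if }B\ne0.\end{cases}
\end{equation}

\subsection{The main formula}

\begin{proposition}\label{tamagawa}
We have $\tau=2$.
\end{proposition}
\begin{proof}
Choose a smooth function $\phi\ge0$ on $G(\RR)$, of integral $1$ and with compact support in $G^*(\RR)$. Let $h=\prod_ph_p$, a function on the group $G(\AA_f)$ of finite adeles. The integral of $h^{-t}$ is $I(\eps)$. For $\eps>0$ and $y=(y_\infty,y_f)\in G(\AA)$ put
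$$
F_\eps(y)=\frac1{I(\eps)}\sum_{\xi\in G(\QQ)}\phi(\xi y_\infty)\,h(\xi y_f)^{-t}.
$$
Unfolding the sum gives
\begin{equation}\label{mean}
\int_{G(\QQ)\backslash G(\AA)}F_\eps=1 .
\end{equation}

\emph{The functions $F_\eps$ are uniformly bounded.} As $\SO(L)$ is discrete and $\phi$ has compact support, there is a constant $R$ with $\sum_{\eta\in\SO(L)}\phi(\eta x)\le R$ for all $x\in G(\RR)$. Distinct cosets $\SO(L)\xi$ give disjoint sets $K\xi y_f$, on each of which $h$ is constant. Hence
$$
F_\eps(y)\le\frac{R}{I(\eps)}\sum_{\xi\in\SO(L)\backslash G(\QQ)}h(\xi y_f)^{-t}\le\frac{R}{\vol(K)}.
$$

\emph{They tend to $1/2$ pointwise.} Since $F_\eps$ is left invariant under $G(\QQ)$, which is dense in $G(\RR)$, we may take $y_\infty$ so close to $1$ that $g\mapsto\phi(gy_\infty)$ is still supported in $G^*(\RR)$. Then
$$
\psi_\eps(X)=\phi(c(X)y_\infty)\,|\Delta(X)|_\infty^{-t},
$$
extended by zero, is a smooth function of compact support on $\Alt_n(\RR)$. Its Fourier transform $\widehat\psi_\eps$ decreases rapidly, uniformly in $\eps$, and $\widehat\psi_0(0)=1$ by (\ref{haar}). We have
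$$
I(\eps)F_\eps(y)=\sum_{X\in\Alt_n(\QQ)}\psi_\eps(X)\prod_pH_p(X)^{-t}
=\sum_{B\in N^{-1}\Alt_n(\ZZ)}\widehat\psi_\eps(B)\,J(\eps,B).
$$
The first equality is (\ref{height}) together with the product formula for $\Delta(X)$. For the second, apply Poisson summation to $\psi_\eps$ on each coset of $N\Alt_n(\ZZ)$, where $\prod_pH_p$ is constant. Then sum over the cosets, using $\QQ/N\ZZ=\bigoplus_p\QQ_p/N\ZZ_p$. The double sum converges absolutely, because $J(\eps,0)<\infty$. As $|J(\eps,B)|\le J(\eps,0)$, we may divide by $I(\eps)$ and apply (\ref{ratio}) term by term. This gives $F_\eps(y)\to1/2$ as $\eps\to0$.

By (\ref{mean}) and Fatou's lemma, $\tau\le2$. In particular $\tau$ is finite, so bounded convergence applies to (\ref{mean}) and yields $\tau/2=1$.
\end{proof}

\begin{theorem}[Main formula]\label{mainformula}
For every indefinite lattice $L$ of rank $n\ge3$,
$$
\vol_{HM}(\Orth(L))=\frac{2}{g_{sp}(L)}\,|\det L|^{(n+1)/2}
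\prod_{k=1}^{n}\pi^{-k/2}\Gamma(k/2)\prod_p\alpha_p(L)^{-1}.
$$
The number $g_{sp}(L)$ of spinor genera equals $g_{sp}^+(L)$ if $L$ has an isometry of determinant $-1$, and $g_{sp}^+(L)/2$ otherwise.
\end{theorem}
\begin{proof}
Combine Lemmas \ref{real} and \ref{genus} with Proposition~\ref{tamagawa}.
\end{proof}

\section{Applications}\label{Applications}

\subsection{Proper spinor genera}

We have $\delta(L)=1$ whenever $n$ is odd or $L$ contains a vector of square $\pm2$, in particular whenever $L$ contains a hyperbolic plane $U$. This covers all the applications in \cite{GHS}. In general the covolumes of $\Orth(L)$ in $\Orth(V\otimes\RR)$ and of $\SO(L)$ in $G(\RR)$, which are identified there, differ by the factor $\delta(L)$. The following example shows that the value $2$ occurs.

Let $M\cong2U$ be $\Mat_2(\ZZ)$ with $(x,x)=2\det x$. As $\det M=1$, the lattice $M_5$ has an orthonormal basis $f_0,\dots,f_3$. Define $L\subset M$ by $L_5=\bigoplus_j5^j\ZZ_5f_j$ and $L_p=M_p$ for $p\ne5$.

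\begin{lemma}
This lattice, of signature $(2,2)$, satisfies $\Orth(L)=\SO(L)$.
\end{lemma}
\begin{proof}
An isometry $g$ of $L$ preserves the four lattices
$$
5^{-i}L_5\cap5^iL_5^\vee=\bigoplus_j5^{|i-j|}\ZZ_5f_j\qquad(0\le i\le3).
$$
Their sum is $M_5$, so $g\in\Orth(M)$, and $g$ preserves each line $\FF_5f_i$ of $M/5M$. Thus $g$ modulo $5$ is a product of reflections in vectors of square $1$, and its spinor norm is a square.

On the other hand, $\SO(M)$ consists of the maps $x\mapsto axb$ with $a,b\in\GL_2(\ZZ)$ and $\det a=\det b$. Such a map has spinor norm $\det a=\pm1$. An isometry of $M$ of determinant $-1$ is the product of one of these and the reflection in a vector of square $2$. Its reduction modulo $5$ has spinor norm $\pm2$, which is not a square.
\end{proof}

\subsection{Definite lattices}

Proposition~\ref{tamagawa} holds equally for positive definite $L$ of rank $n\ge3$. The calculation in Lemma~\ref{real} then gives $\omega_\infty(G(\RR))=\frac12\gamma_n|\det L|^{-(n+1)/2}$. A proper class $M$ in the genus contributes $\omega_\infty(G(\RR))\prod_p\alpha_p(L)/|\SO(M)|$ to $\tau$, and the class of $M$ consists of $\delta(M)$ proper classes. Summing over the classes we recover the Minkowski-Siegel mass formula
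$$
\sum_M\frac1{|\Orth(M)|}=2\,|\det L|^{(n+1)/2}\,\gamma_n^{-1}\prod_p\alpha_p(L)^{-1}.
$$

\end{document}
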